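\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title{Erd\H{o}s--Kac Theorems with Arbitrary Weights via Sum--Product Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1,a_2,a_3$ range over three arbitrary sets of at least $N^{\epsilon}$ integers in $[1,N]$. We prove that, for all but $\exp((\log\log N)^3)$ integers $|\lambda|\le N$, the number of prime factors of $\lambda a_1+a_2+a_3$ obeys the Erd\H{o}s--Kac law, once $(\log N)^{O(1)}$ primes depending only on the sets are disregarded. The same holds, with no exceptional parameter, for a class of polynomials that includes $a_1^2+a_1a_2+a_3$ and $a_1a_2+a_3+a_4$. The sets may be replaced by arbitrary weights. Earlier theorems of this kind required sets of size $N^{1-o(1)}$, structured weights, or an equidistribution hypothesis. We show that equidistribution is automatic, up to an essentially optimal level, by combining the larger sieve with a sum--product estimate in $\Z/d\Z$ that is uniform in $d$.
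\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}
Write $\omega(n)$ for the number of distinct primes dividing $n$. Erd\H{o}s and Kac \cite{EK} discovered that if $n$ is drawn uniformly from $[1,N]$, then for every real $V$
\[\PP\left(\omega(n)\le\log\log N+V\sqrt{\log\log N}\right)\longrightarrow\Phi(V):=\frac1{\sqrt{2\pi}}\int_{-\infty}^Ve^{-v^2/2}\,dv\]
as $N\to\infty$. Their sieve argument was developed into a probabilistic model by Kubilius \cite{Kub}, and a proof by moments was brought to a flexible form by Billingsley \cite{Bil} and by Granville and Soundararajan \cite{GS}. Both approaches use little about $n$ beyond the probabilities that $d\mid n$. The theorem therefore extends to sequences for which these probabilities can be computed, such as the values of a polynomial \cite{Hal}.

One may also draw $n$ with probability proportional to a weight $\alpha(n)$. Alladi \cite{Alla} treated weights satisfying sieve axioms. Multiplicative weights were studied by Tenenbaum \cite{Ten2}, by Elboim and Gorodetsky \cite{EG}, by Khan, Milinovich and Subedi \cite{KMS}, and by Fan \cite{Fan}. To handle polynomial values, Fan assumes that $\alpha$ satisfies an inequality of Bombieri--Vinogradov type \cite[Theorem 2.3]{Fan}, and he closes by asking how far weighted Erd\H{o}s--Kac theorems can be carried in a general sieve setting. The difficulty is to verify the equidistribution, which has so far been done one family of weights at a time.

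A single arbitrary weight cannot obey such a theorem, since it may be supported on the primes. Erd\H{o}s, Maier and S\'ark\"ozy \cite{EMS} found that two can: $\omega(a_1+a_2)$ is Gaussian when $a_1,a_2$ range over any two dense subsets of $[1,N]$. Their result was refined by Elliott and S\'ark\"ozy \cite{ES1}, who also treated $a_1a_2+1$ \cite{ES2}, and by Tenenbaum \cite{Ten1}. All of these theorems concern sets of size $N^{1-o(1)}$. Much less is known about sparse sets. Even the statement that a sum of three sets contains a composite number is known only for sets of size at least $N^{1/3-c}$, by work of Shao \cite{Shao} improving on Pomerance, S\'ark\"ozy and Stewart \cite{PSS}.

The purpose of this paper is to prove Erd\H{o}s--Kac theorems for arbitrary sets of size $N^\epsilon$, and more generally for arbitrary weights with no large atom. We assume no multiplicativity and nothing about distribution in residue classes. We prove a Bombieri--Vinogradov inequality in this generality, and it yields the Kubilius model and almost primes as well as the Gaussian law. The price is that the variables must be combined by both addition and multiplication. For ternary sums it is enough to dilate one summand, and all but $N^{o(1)}$ dilates will do. We do not settle the case of a prescribed dilate, such as $a_1+a_2+a_3$.

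\medskip\noindent{\bf Definitions and notation.} Throughout, $N$ is large, $L:=\log\log N$, and $p$ is a prime. Positive constants $c,C$ and implied constants may depend on the fixed polynomials $g$ and $P$ below, but on nothing else; $c$ and $C$ may change from line to line. A strongly additive function is one of the form $f(n)=\sum_{p\mid n}f(p)$, and we put $f(0)=0$.

A \emph{measure} on a finite set is a nonnegative function of total mass at most $1$, and norms are taken with respect to counting measure. For a measure $\mu$ on $\Z/d\Z$ and a unit $\lambda$, we write $\mu^\lambda$ for the image of $\mu$ under $x\mapsto\lambda x$. We call $\mu$ \emph{$t$-diffuse} if, for every $p\mid d$, each residue class modulo $p$ has mass at most $1/t$. A set of units of $\Z/d\Z$ is \emph{separated} if the difference of any two distinct members is a unit. The additive energy $E(A,B)$ is the number of solutions of $a+b=a'+b'$ with $a,a'\in A$ and $b,b'\in B$.

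\section{Main Results}\label{S:MR}
Our weights $\alpha_1,\dots,\alpha_k$ are probability distributions on the integers in $[-N,N]$, subject only to the condition
\begin{equation}\label{eq:spread}
\alpha_i(n)\le 1/K\qquad\text{for all $i$ and $n$}.
\end{equation}
For instance, $\alpha_i$ may be uniform on any set of at least $K$ integers. Let $\bn=(n_1,\dots,n_k)$ have independent coordinates with these distributions, and put $u:=\log N/\log K$.

Some primes have to be set aside. For $2\le T\le K/2$, let $\cE(T)$ be the set of primes $p$ such that some $n_i$ lies in some residue class modulo $p$ with probability greater than $1/T$. This set contains every $p<T$, and we shall see in Lemma \ref{lem:larger} that
\begin{equation}\label{eq:Esize}
|\cE(T)|\le 2kT^2\log N.
\end{equation}

Next we describe the polynomials. Let $k\ge3$ and $\bz=(z_1,\dots,z_{k-2})$, and let
\[P(x,y,\bz)=P_{11}(\bz)xy+P_{10}(\bz)x+P_{01}(\bz)y+P_{00}(\bz)\]
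be an irreducible polynomial with integer coefficients in which all $k$ variables occur. Suppose that $\delta:=P_{11}P_{00}-P_{10}P_{01}$ is not identically zero. The equation $P=0$ then reads $y=\gamma_\bz(x)$, where $\gamma_\bz$ is a M\"obius transformation of determinant $\delta(\bz)$. We call $P$ \emph{admissible} if the transformations $\gamma_{\bz'}^{-1}\gamma_\bz$, for complex $\bz,\bz'$ with $\delta(\bz)\delta(\bz')\ne0$, do not all commute with one another. Examples are
\[z^2+xz+y,\qquad xz_1+y+z_2,\qquad xz_1+yz_2+1,\qquad xyz_1+xz_2+yz_3+1,\]
and the determinant of any order at least $3$. In the first example, $\gamma_{z'}^{-1}\gamma_z$ is an affine map whose fixed point $-z-z'$ varies.

\begin{thm}\label{thm:EK}
Let $K\ge N^{1/L}$, $T=\exp(L^3)$ and $\cE=\cE(T)$. Let $F$ and $\nu$ be given by one of the following.
\begin{itemize}
\item[(a)] $k=3$ and $F=g(\lambda n_1+n_2+n_3)$. Here $g\in\Z[x]$ is nonconstant and irreducible, $\nu(p)$ is its number of roots modulo $p$, and $\lambda\in[-N,N]$ is any integer outside a certain set of at most $T$ integers, which does not depend on $g$.
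\item[(b)] $F=P(\bn)$ with $P$ admissible, and $\nu(p)=1$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(i)] Let $f$ be a real strongly additive function with $|f(p)|\le1$, and put
\[f^*(n):=\sum_{p\mid n,\ p\notin\cE}f(p),\qquad A_f:=\sum_{p\le N}\frac{\nu(p)f(p)}p,\qquad B_f:=\sum_{p\le N}\frac{\nu(p)f(p)^2}p.\]
If $B_f>0$, then uniformly in $V$,
\[\PP\left(f^*(F)\le A_f+V\sqrt{B_f}\right)=\Phi(V)+O\left(\frac{u\log L}{\sqrt{B_f}}\right).\]
\item[(ii)] For $s\ge1$, the joint law of the events $p\mid F$, for $p<K^{1/(8s)}$ with $p\notin\cE$, is within $O(e^{-s}+1/\log N)$ in total variation of that of independent events of probabilities $\nu(p)/p$.
\item[(iii)] With probability $\gg1/\log N$, the integer $F$ is nonzero and has $O(u)$ prime factors outside $\cE$, counted with multiplicity.
\end{itemize}
\end{thm}

For $K=N^\epsilon$ and $f=\omega$, the error in (i) is $O(\epsilon^{-1}\log L/\sqrt L)$, which is the rate LeVeque \cite{LeV} obtained for the integers themselves. The next result concerns $\omega$ with no primes removed. We call a random variable $Z$ \emph{asymptotically Gaussian} if $(Z-L)/\sqrt L$ tends in law to the standard normal distribution as $N\to\infty$.

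\begin{cor}\label{cor:omega}
Suppose that $u=o(\sqrt L/\log L)$, as is the case when $K=N^\epsilon$.
\begin{itemize}
\item[(i)] Let $F$ be as in Theorem \ref{thm:EK}, and let $T_1=(\log N)^{C_1}$ for a suitable constant $C_1$. Then the number of prime factors of $F$ outside $\cE(T_1)$ is asymptotically Gaussian. Moreover, $\omega(F)$ is asymptotically Gaussian if and only if the number of prime factors of $F$ in $\cE(T_1)$ is $o(\sqrt L)$ in probability.
\item[(ii)] Let $\exp(L^4)\le X\le N$. For all but $o(X)$ integers $\lambda\in[1,X]$, the variable
\[\omega(\lambda n_1+n_2+n_3)-\omega(\gcd(n_1,n_2+n_3))\]
is asymptotically Gaussian.
\end{itemize}
\end{cor}

Behind these results are two equidistribution theorems. For $2\le T\le K/2$ and an integer $m\ge1$, let $\cD(T,m)$ be the set of squarefree $d\le K/T$ that have at most $m$ prime factors, none of them in $\cE(T)$.

\begin{thm}\label{thm:BVsum}
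Let $k=3$. For all but at most $T^{1/4}$ integers $\lambda\in[-N,N]$,
\[\sum_{d\in\cD(T,m)}\max_r\left|\PP(\lambda n_1+n_2+n_3\equiv r \bmod d)-\frac1d\right|\ll T^{-c}(\log N)^{m+1}.\]
\end{thm}

\begin{thm}\label{thm:BVpoly}
If $P$ is admissible, then
\[\sum_{d\in\cD(T,m)}\left|\PP(d\mid P(\bn))-\frac1d\right|\ll T^{-c}(C\log N)^{m+1}.\]
\end{thm}

\begin{rmk}
With $T=\exp(L^3)$ and $K=N^\epsilon$, the level $K/T$ in Theorem \ref{thm:BVsum} is $K^{1-o(1)}$. It cannot be raised to $KT$. Indeed, if the weights are uniform on $[1,K]$ and $1\le\lambda\le 2T^{1/4}$, then the sum lies in $[1,4KT^{1/4}]$ and misses a residue class to every larger modulus.
\end{rmk}

\begin{rmk}
Exceptional primes are unavoidable. If all three weights are uniform on the multiples of $\prod_{p\le(\log N)/3}p$ in $[1,N]$, then $\omega(\lambda n_1+n_2+n_3)\gg(\log N)/L$ for every $\lambda\ge1$.
\end{rmk}

\begin{rmk}
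Two summands are not enough. If $n_1=a^2$ and $n_2=b^2$ are uniform on the squares, then for each $\lambda=-j^2$ the number $\lambda n_1+n_2=(b-ja)(b+ja)$ normally has about $2L$ prime factors. The same weights show that the conclusion fails for $P=xz-y$, so the non-commutativity condition cannot be dropped.
\end{rmk}

\noindent{\bf Overview of the proof.} Let $\theta(d)$ be the probability that two independent samples from a weight are congruent modulo $d$. The Cauchy--Schwarz inequality gives $\PP(d\mid \lambda n_1+n_2+n_3)\le\theta(d)$, and the argument of Gallagher's larger sieve \cite{Gal} shows that the sum of $\theta(d)$ over $\cD(T,m)$ is $O((\log N)^m)$. So it suffices to evaluate the probability with an error $O(\theta(d)T^{-c})$. Eberhard and Varj\'u \cite{EV} make a related use of the larger sieve for random walks.

If $\theta(d)$ is close to $1/d$, such an evaluation follows from orthogonality. The main difficulty is that the weights may be concentrated on a small part of $\Z/d\Z$ for a sparse set of moduli, which the larger sieve does not exclude. This can happen for composite $d$ even if the weights are uniform modulo each prime factor. In Section \ref{S:energy} we prove a sum--product estimate that covers this case, with a saving independent of both $d$ and $\theta(d)$. We apply it to sums in Section \ref{S:sums} and to polynomials in Section \ref{S:poly}. The remaining results are deduced in Section \ref{S:deduce}.

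\section{Additive Energy of Dilates}\label{S:energy}
Fix $d>1$ and write $R=\Z/d\Z$. For prime $d$, the estimates of this section go back to Bourgain \cite{Bou2}; see also Glibichuk \cite{Gli}. The first step below is taken from those papers. The last step is a form of the quotient set argument of Bourgain, Katz and Tao \cite{BKT}, close to the version for groups of automorphisms given by Helfgott \cite{Hel}. Bourgain \cite{Bou1} proved sum--product theorems modulo a general $d$ for sets of size a power of $d$. We need a statement in which the number of dilates may be far smaller.

We use the following standard facts about finite subsets of an abelian group \cite[Chapters 2 and 6]{TV}.
\begin{itemize}
\item (Triangle inequality) $|U-W||V|\le|U-V||V-W|$.
\item (Covering lemma) $U$ is covered by at most $|U-V|/|V|$ translates of $V-V$.
\item (Pl\"unnecke--Ruzsa) If $|V-V|\le Q|V|$, then $|iV-jV|\le Q^{i+j}|V|$ for the iterated sumsets.
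\item (Balog--Szemer\'edi--Gowers) If $Q\ge2$, $|U|,|V|\le n$ and $E(U,V)\ge n^3/Q$, then there are $U'\subseteq U$ and $V'\subseteq V$ of size at least $Q^{-O(1)}n$ with $|U'-V'|\le Q^{O(1)}n$.
\end{itemize}

\begin{prop}\label{prop:sets}
There is an absolute constant $C_0$ with the following property. Let $Q\ge2$, let $A,B\subseteq R$ have at most $n$ elements each, and let $\Lambda$ be separated with $|\Lambda|\ge Q^{C_0}$. If
\[\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}E(A,\lambda B)\ge\frac{n^3}Q,\]
then some coset of a subgroup of $R$ of order at most $Q^{C_0}n$ contains at least $Q^{-C_0}n$ elements of $B$.
\end{prop}

\begin{proof}
Write $a\lesssim b$ for $a\le Q^{O(1)}b$. Each rule below is used a bounded number of times, so all the implied exponents are absolute. We take $C_0$ large compared with them.

\emph{Step 1: a set that is stable under many dilations.} Write $U\sim V$ if $|U|,|V|\gtrsim n$ and $|U-V|\lesssim n$. This relation is symmetric, and it is transitive by the triangle inequality. It survives dilation by a unit and passage to subsets of size $\gtrsim n$.

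Since $E(A,\lambda B)\le n^3$, at least $|\Lambda|/(2Q)$ values of $\lambda$ have $E(A,\lambda B)\ge n^3/(2Q)$. For each of them there are $A_\lambda\subseteq A$ and $B_\lambda\subseteq B$ with $A_\lambda\sim\lambda B_\lambda$. Apply the Cauchy--Schwarz inequality to the sets $A_\lambda\times B_\lambda\subseteq A\times B$. It gives a $\lambda_0$ such that
\[|A_\lambda\cap A_{\lambda_0}|\gtrsim n,\qquad|B_\lambda\cap B_{\lambda_0}|\gtrsim n\]
for $\gtrsim|\Lambda|$ values of $\lambda$. Put $B_0=B_{\lambda_0}$. From $\lambda_0B_0\sim A_{\lambda_0}\sim\lambda_0B_0$ we get $B_0\sim B_0$. Hence, for those $\lambda$,
\[\lambda_0B_0\sim A_\lambda\cap A_{\lambda_0}\sim\lambda(B_\lambda\cap B_0)\sim\lambda B_0.\]
The ratios $\lambda/\lambda_0$ thus form a separated set $\Xi$ with $|\Xi|\gtrsim|\Lambda|$, and $\xi B_0\sim B_0$ for all $\xi\in\Xi$.

\emph{Step 2: small sets.} Put $H=B_0-B_0$, and call $U$ \emph{small} if $|U-B_0|\lesssim n$. By the covering lemma and the Pl\"unnecke--Ruzsa inequality, this is equivalent to $U$ being covered by $\lesssim1$ translates of $H$. Sums and differences of small sets are therefore small.

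Call $\zeta\in R$ \emph{tame} if $\zeta B_0$ is small. Every $\xi\in\Xi$ is tame. If $\zeta$ is tame, then $\zeta H$ is small, so $\zeta$ maps small sets to small sets. It follows that differences and products of tame elements are tame. The inverse of a tame unit is tame as well, because $|\zeta^{-1}B_0-B_0|=|B_0-\zeta B_0|$.

\emph{Step 3: concentrated elements.} For $\eta>0$, let $W_\eta$ be the set of $x\in R$ such that some translate of $H$ contains $\xi x$ for at least $\eta|\Xi|$ values of $\xi\in\Xi$. These sets have three properties.

First, $W_\eta$ is small if $\eta\gtrsim1$. Indeed, $\eta|\Xi|\ge2$ by the choice of $C_0$, so each $x\in W_\eta$ satisfies $(\xi-\xi')x\in H-H$ for at least $\eta^2|\Xi|^2/2$ pairs $\xi\ne\xi'$. Thus each element of $W_\eta-B_0$ lies in at least that many of the sets $(\xi-\xi')^{-1}(H-H)-B_0$. There are fewer than $|\Xi|^2$ such sets, and each has size $\lesssim n$ by Step 2.

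Second, if $\zeta$ is tame, then $\zeta W_\eta\subseteq W_{\eta'}$ with $\eta'\gtrsim\eta$, since $\zeta H$ is covered by $\lesssim1$ translates of $H$.

Third, there are $b_0\in B_0$, $B_1\subseteq B_0$ and $\eta\gtrsim1$ such that $|B_1|\gtrsim n$ and $B_1-b_0\subseteq W_\eta$. To see this, recall that each $\xi B_0$ is covered by $\lesssim1$ translates of $H$. Hence $\xi(b-b')\in H-H$ for $\gtrsim n^2$ pairs $b,b'\in B_0$. By averaging we can fix $b'=b_0$ so that $\gtrsim n$ elements $b$ satisfy this for $\gtrsim|\Xi|$ values of $\xi$ each. Since $H-H$ is small, these $b$ have the required property.

\emph{Step 4: the subgroup.} Let
\[X:=\left\{\frac{b-b'}{\xi-\xi'}:b,b'\in B_1,\ \xi,\xi'\in\Xi,\ \xi\ne\xi'\right\}.\]
All the elements $\xi''/(\xi-\xi')$ with $\xi''\in\Xi$ are tame, with uniform constants. By Step 3, the product set $\Xi X$ is therefore contained in $Y:=W_{\eta'}-W_{\eta'}$ for some $\eta'\gtrsim1$, and $Y$ is small. In particular $|X|\lesssim n$.

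Let $x,x'\in X$. The set $B_1+(x-x')\Xi$ lies in the small set $B_1+Y-Y$, so it has fewer than $|B_1||\Xi|$ elements. Hence
\[b+(x-x')\xi=b'+(x-x')\xi'\]
for two distinct pairs $(b,\xi),(b',\xi')\in B_1\times\Xi$. Necessarily $\xi\ne\xi'$, so $x-x'\in X$. Thus $X$ is a subgroup. Every subgroup of $R$ is an ideal, so $B_1-B_1\subseteq X$, and $B_1$ lies in one coset of $X$.
\end{proof}

\begin{prop}\label{prop:meas}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $\mu,\mu'$ be measures on $R$ bounded pointwise by $\rho$, and let $\Lambda$ be separated. Suppose that $t\ge1$, that $\mu$ is $t$-diffuse, and that $|\Lambda|\ge t$ and $d\rho\ge t$. Then
\[\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}\|\mu^\lambda*\mu'\|_2^2\le2\rho t^{-c_0}.\]
\end{prop}

\begin{proof}
The average is at most $\rho$. So it suffices to show that if it is at least $\rho/Q$ with $Q\ge2$, then $t\le Q^{O(1)}$.

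Put $n=16Q/\rho$, $B=\{\mu\ge1/n\}$ and $A=\{\mu'\ge1/n\}$, so that $|A|,|B|\le n$. The parts of $\mu$ and $\mu'$ off these sets have $\ell^2$ norm at most $n^{-1/2}$. By Young's inequality,
\[\|\mu^\lambda*\mu'\|_2\le\rho^2E(A,\lambda B)^{1/2}+\tfrac12(\rho/Q)^{1/2}.\]
Hence the average of $E(A,\lambda B)$ is at least $1/(4Q\rho^3)\ge n^3/Q^{18}$.

By Proposition \ref{prop:sets}, either $t\le|\Lambda|\le Q^{O(1)}$, or some coset of a subgroup $X$ with $|X|\le Q^{O(1)}n$ has $\mu$-mass at least $Q^{-O(1)}$. If $X=R$, then $t\le d\rho\le Q^{O(1)}$. Otherwise the coset lies in a single residue class modulo some $p\mid d$, and diffuseness gives $t\le Q^{O(1)}$.
\end{proof}

\section{The Larger Sieve and Ternary Sums}\label{S:sums}
Let $n_i'$ be an independent copy of $n_i$, and put $\theta(d):=\max_i\PP(d\mid n_i-n_i')$. The law of each $n_i$ modulo $d$ has squared $\ell^2$ norm at most $\theta(d)$, and $\theta(d)\ge1/d$. For $d\in\cD(T,m)$ these laws are $T$-diffuse.

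\begin{lem}\label{lem:larger}
The bound \eqref{eq:Esize} holds. Moreover, for any prime $p\notin\cE(T)$,
\[\sum_{d\in\cD(T,m)}\theta(d)\le2k(\log N)^m,\qquad\sum_{d\in\cD(T,m),\ p\mid d}\theta(d)\le\frac{2k(\log N)^m}T.\]
\end{lem}

\begin{proof}
A nonzero difference $n_i-n_i'$ has at most $\log N-1$ prime factors, and so at most $(\log N)^m$ divisors in $\cD(T,m)$.

If a class modulo $p$ has $\alpha_i$-mass $w>1/T$, then by \eqref{eq:spread} the probability that $p\mid n_i-n_i'\ne0$ is at least $w(w-1/K)\ge1/(2T^2)$. Summing over $p$ and $i$ proves \eqref{eq:Esize}.

Since $|\cD(T,m)|\le K/T$, the event $n_i=n_i'$ contributes at most $1/T$ to $\sum_d\PP(d\mid n_i-n_i')$. Its complement contributes at most $(\log N)^m$. If we impose $p\mid d$, it contributes at most $(\log N)^m\PP(p\mid n_i-n_i')\le(\log N)^m/T$.
\end{proof}

\begin{prop}\label{prop:localsum}
Let $\mu_1,\mu_2,\mu_3$ be probability measures on $\Z/d\Z$ with $\|\mu_i\|_2^2\le\theta$. If $\mu_1$ is $t$-diffuse and $\Lambda$ is a separated set of $t$ elements, then
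\[\frac1t\sum_{\lambda\in\Lambda}\max_r\left|(\mu_1^\lambda*\mu_2*\mu_3)(r)-\frac1d\right|\ll\theta t^{-c}.\]
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality, it suffices to show that the average $\sigma$ of $\|\mu_1^\lambda*\mu_2-1/d\|_2^2$ over $\Lambda$ is $O(\theta t^{-c})$.

Suppose that $d\theta\le t^{1/2}$. For $h\ne0$ the residues $\lambda h$ are distinct, because $\Lambda$ is separated. Parseval's identity therefore gives
\[\sigma=\frac1d\sum_{h\ne0}|\widehat{\mu_2}(h)|^2\cdot\frac1t\sum_{\lambda\in\Lambda}|\widehat{\mu_1}(\lambda h)|^2\le\theta\cdot\frac{d\theta}t\le\theta t^{-1/2}.\]

Suppose instead that $d\theta>t^{1/2}$. Subtracting the mean $1/d$ does not increase the $\ell^2$ norm, so we may omit it. Put $M=t^{c_0/4}$ and $\rho=M\theta$. The set where $\mu_i>\rho$ has mass at most $1/M$. By Young's inequality, deleting these sets from $\mu_1$ and $\mu_2$ changes $\|\mu_1^\lambda*\mu_2\|_2$ by at most $2\theta^{1/2}/M$. Proposition \ref{prop:meas} applies to what remains, with $t^{1/2}$ in place of $t$. Thus $\sigma\ll\theta(M^{-2}+Mt^{-c_0/2})\ll\theta t^{-c_0/4}$.
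\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BVsum}]
Let $t=\lfloor T^{1/4}\rfloor$, and let $\Lambda$ be any set of $t$ nonzero integers in $[-N,N]$. We show that the asserted bound holds on average over $\Lambda$. It then fails for fewer than $t$ nonzero $\lambda$, as required.

At most $t^2\log N$ primes divide a member of $\Lambda$ or a difference of two distinct members. For every $d$, the summand in the theorem is at most $\theta(d)$, by the Cauchy--Schwarz inequality in $n_2$ and $n_3$. By Lemma \ref{lem:larger}, the moduli divisible by one of these primes contribute $O(t^2(\log N)^{m+1}/T)$. Modulo every other $d>1$ the set $\Lambda$ is separated. By Proposition \ref{prop:localsum} and Lemma \ref{lem:larger}, those moduli contribute $O(t^{-c}(\log N)^m)$ on average.
\end{proof}

\section{Zeros of Admissible Polynomials}\label{S:poly}
We repeatedly use the Schwartz--Zippel bound in the following form. If independent random elements of a field have no atom larger than $\eta$, then a nonzero polynomial of bounded degree vanishes at them with probability $O(\eta)$.

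Let $\Delta$ be the product of $\delta$ and the $k$ partial derivatives of $P$. Since $P$ is irreducible and involves every variable, $P$ and $\Delta$ are coprime. Our goal is the following local estimate.

\begin{prop}\label{prop:localpoly}
Let $d>1$ be squarefree with $\omega(d)\le m$, and put $R=\Z/d\Z$. Let $\mu_1,\dots,\mu_k$ be $T$-diffuse probability measures on $R$ with $\|\mu_i\|_2^2\le\theta$. Then the product measure $\Sigma$ of the set $\{P=0,\ \Delta\in R^\times\}$ satisfies
\[\Sigma=1/d+O(C^m\theta T^{-c}).\]
\end{prop}

We first show that ratios of differences are well spread. For a measure $\mu$ on $R$, let $\kappa_\mu(\xi)$ be the $\mu^3$-mass of the triples $(a_1,a_2,a_3)$ whose pairwise differences are units and which satisfy $(a_3-a_1)/(a_2-a_3)=\xi$.

\begin{lem}\label{lem:ratio}
Let $d$ be as above. If $\mu$ is $T$-diffuse and bounded by $\rho$, and $d\rho\ge T^{1/6}$, then $\|\kappa_\mu\|_2^2\ll m\rho T^{-c}$.
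\end{lem}

\begin{proof}
On the support of $\kappa=\kappa_\mu$, both $\xi$ and $1+\xi$ are units, and the defining relation is $(1+\xi)a_3=a_1+\xi a_2$. Hence $\kappa(\xi)\le\|\mu\|_2\|\mu^\xi*\mu\|_2$, and so
\[\|\kappa\|_2^2\le\rho^{1/2}\Big(\sum_\xi\kappa(\xi)\|\mu^\xi*\mu\|_2^2\Big)^{1/2}.\]
Put $t=T^{1/6}$, and call a unit $\xi$ bad if $\|\mu^\xi*\mu\|_2^2>2\rho t^{-c_0}$. By Proposition \ref{prop:meas}, a maximal separated set of bad units has fewer than $t$ elements. Every bad unit is congruent to one of them modulo some $p\mid d$.

Now $\kappa$ is $T$-diffuse, because $a_2$, $a_3$ and $\xi\bmod p$ determine $a_1\bmod p$. So the bad units have $\kappa$-mass at most $mt/T$. Since $\|\mu^\xi*\mu\|_2^2\le\rho$ for all units $\xi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:localpoly}]
\emph{Step 1: truncation.} Fix all the variables but two. On the set being measured, each of the two determines the other up to $C^m$ possibilities, because it is a simple root modulo every $p\mid d$. Consequently, for any measures and any $j\ne l$,
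\begin{equation}\label{eq:trivial}
\Sigma\le C^m\|\mu_j\|_2\|\mu_l\|_2\prod_{i\ne j,l}\|\mu_i\|_1.
\end{equation}
We may therefore assume that $T$ is large. Diffuseness forces $p\ge T$ for all $p\mid d$, so the fixed nonzero polynomials used below remain nonzero modulo these primes.

Let $M\ge1$ and $\rho=M\theta$, and delete from each $\mu_i$ the set where $\mu_i>\rho$. This set has mass at most $1/M$. Since $k\ge3$, \eqref{eq:trivial} shows that $\Sigma$ changes by $O(C^m\theta/M)$. From now on the $\mu_i$ denote the truncated measures. We shall prove that
\begin{equation}\label{eq:goal}
\Sigma=\frac1d\prod_i\|\mu_i\|_1+O(C^m\rho T^{-c_1})
\end{equation}
for some $c_1>0$. As $1/d\le\theta$, the choice $M=T^{c_1/2}$ then gives the proposition.

\emph{Step 2: an averaging operator.} Regard $\mu_1$ and $\mu_2$ as measures on the projective line $\mathbf P^1(R)=\prod_{p\mid d}\mathbf P^1(\F_p)$. Let $\pi(\gamma)\phi=\phi\circ\gamma^{-1}$ be the action of $\PGL_2(R)$ on functions, and put
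\[\cU:=\sum_{\bz:\ \delta(\bz)\in R^\times}\mu_3(z_1)\cdots\mu_k(z_{k-2})\,\pi(\gamma_\bz).\]
Then $\langle\cU\mu_1,\mu_2\rangle$ is the measure of $\{P=0,\ \delta\in R^\times\}$. On this set $y$ is determined by $(x,\bz)$. If $\Delta$ vanishes there modulo $p$, then so does the resultant of $P$ and $\Delta$ with respect to $y$, which is a nonzero polynomial in $(x,\bz)$. Hence
\begin{equation}\label{eq:SigmaU}
\Sigma=\langle\cU\mu_1,\mu_2\rangle+O(m\rho/T).
\end{equation}

Let $Y\subseteq\PGL_2(\mathbb C)$ be the Zariski closure of the set of all $\gamma_{\bz'}^{-1}\gamma_\bz$. It is irreducible, symmetric and of positive dimension, and it contains the identity. The closures of $Y,Y^2,Y^3,\dots$ increase strictly in dimension until they stabilize. So the closure $G$ of $Y^3$ is a connected algebraic group defined over $\Q$, and it is non-abelian by admissibility. Thus its dimension $\ell$ is $2$ or $3$. If $\ell=3$ then $G=\PGL_2$, and if $\ell=2$ then $G$ is the stabilizer of a point $x_0\in\mathbf P^1(\Q)$. Write $G(R)=\prod_{p\mid d}G(\F_p)$, so that $|G(R)|\le d^\ell$.

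The operator $(\cU^*\cU)^3$ is an average of $\pi(\gamma)$, where $\gamma$ is a product of three factors $\gamma_{\bz'}^{-1}\gamma_\bz$. The map from the $6(k-2)$ variables to $\gamma$ is dominant onto $G$. Hence there are $\ell$ of the variables and $\ell$ ratios of entries of $\gamma$ whose Jacobian is not identically zero. Discard the tuples at which a numerator or denominator of this Jacobian, or the denominator of one of the ratios, vanishes modulo some $p\mid d$. They have mass $O(m/T)$. For the remaining tuples, B\'ezout's theorem shows that $\gamma$ and the other variables determine the $\ell$ chosen ones up to $C^m$ possibilities. Therefore $(\cU^*\cU)^3$ differs by $O(m/T)$ in operator norm from $\sum_\gamma\tau(\gamma)\pi(\gamma)$, where $\tau$ is a measure on $G(R)$ with
\begin{equation}\label{eq:tau}
\tau(\gamma)\le C^m\rho^\ell.
\end{equation}
By the Cauchy--Schwarz inequality and the spectral theorem, every real function $\phi$ with $\|\phi\|_2^2\le\rho$ satisfies
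\begin{equation}\label{eq:power}
|\langle\cU\phi,\mu_2\rangle|^6\le\rho^5\langle(\cU^*\cU)^3\phi,\phi\rangle=\rho^5\sum_\gamma\tau(\gamma)\langle\pi(\gamma)\phi,\phi\rangle+O(m\rho^6/T).
\end{equation}

\emph{Step 3: the case $d\rho\le T^{1/6}$.} Here we use the large dimension of representations, as in \cite{BGS,Gow}. Let $\phi$ be $\mu_1$ minus its mean on $\mathbf P^1(R)$. The mean contributes $d^{-1}(\prod_i\|\mu_i\|_1+O(m/T))$ to \eqref{eq:SigmaU}, which accounts for the main term in \eqref{eq:goal}.

Write $\phi=\phi_0+\phi_1$, where $\phi_1$ is the projection onto the $G(R)$-invariant functions. If $\ell=3$, then $\phi_1=0$. If $\ell=2$, the points that differ from $x_0$ modulo every $p\mid d$ form one orbit, and the sum of $|\phi|$ off that orbit is at most $2m/T$. Since $\phi$ has mean zero, $\|\phi_1\|_1\le4m/T$. Also $|\phi_1|\le\rho$, so $\|\phi_1\|_2^2\le4m\rho/T$.

The group $G(\F_p)$ is doubly transitive on its largest orbit in $\mathbf P^1(\F_p)$, and there is at most one further point. So the functions on $\mathbf P^1(\F_p)$ decompose into the invariants and one irreducible representation of dimension at least $p-1$. Taking tensor products, we see that $\phi_0$ lies in a sum of irreducible representations of dimension at least $T-1$. Schur orthogonality and the triangle inequality give
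\[\sum_{\gamma\in G(R)}|\langle\pi(\gamma)\phi_0,\phi_0\rangle|^2\le\frac{d^\ell\rho^2}{T-1}.\]
Combining this with \eqref{eq:tau}, we obtain
\[\sum_\gamma\tau(\gamma)\langle\pi(\gamma)\phi,\phi\rangle\ll C^m\rho\left(\frac{(d\rho)^\ell}T\right)^{1/2}+\frac{m\rho}T\ll C^m\rho T^{-1/4}.\]
Now \eqref{eq:goal} follows from \eqref{eq:SigmaU} and \eqref{eq:power}.

\emph{Step 4: the case $d\rho>T^{1/6}$.} The main term in \eqref{eq:goal} is now smaller than $\rho T^{-1/6}$, so only an upper bound is needed. Put
\[I(\gamma):=\rho^{-1}\langle\pi(\gamma)\mu_1,\mu_1\rangle=\rho^{-1}\sum_x\mu_1(x)\mu_1(\gamma x)\le1.\]
By \eqref{eq:SigmaU}, \eqref{eq:power} with $\phi=\mu_1$, and H\"older's inequality, it suffices to prove that
\begin{equation}\label{eq:rich}
\sum_\gamma\tau(\gamma)I(\gamma)^{\ell+1}\ll C^mT^{-c}.
\end{equation}
We reduce to affine maps by fixing the image of one point, as in \cite{WW}. For $v\in\mathbf P^1(R)$, let
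\[J_v(\gamma):=\sum\prod_{j=1}^3\mu_1(x_j)\mu_1(\gamma x_j),\]
where the sum runs over the triples such that $v,x_1,x_2,x_3$ are distinct modulo every $p\mid d$. By diffuseness,
\begin{equation}\label{eq:IJ}
I(\gamma)^3\le\rho^{-3}J_v(\gamma)+O(m/T).
\end{equation}
Given $v$ and $v'$, change coordinates in the source and target so that both become $\infty$. Let $\mu$ and $\mu'$ be the two resulting images of $\mu_1$, restricted to $R$. They are $T$-diffuse and bounded by $\rho$. A transformation with $\gamma v=v'$ becomes an affine map. It preserves the ratio in the definition of $\kappa$, and it is determined by a triple together with its image. By the Cauchy--Schwarz inequality and Lemma \ref{lem:ratio},
\begin{equation}\label{eq:J}
\sum_{\gamma:\ \gamma v=v'}J_v(\gamma)\le\sum_\xi\kappa_\mu(\xi)\kappa_{\mu'}(\xi)\ll m\rho T^{-c}.
\end{equation}
If $\ell=2$, then \eqref{eq:rich} follows from \eqref{eq:tau}, \eqref{eq:IJ} and \eqref{eq:J} with $v=v'=x_0$. If $\ell=3$, we expand the fourth factor $I(\gamma)$ and obtain
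\[\sum_\gamma\tau(\gamma)I(\gamma)^4\ll\frac{C^m}\rho\sum_{v,v'}\mu_1(v)\mu_1(v')\sum_{\gamma:\ \gamma v=v'}J_v(\gamma)+\frac mT\ll C^mT^{-c}.\qedhere\]
\end{proof}

To remove the condition on $\Delta$ we need one more lemma. Its implied constant depends on the polynomials involved.

\begin{lem}\label{lem:gcd}
Let $G_1,\dots,G_j\in\Z[x_1,\dots,x_k]$ be not all zero and have no nonconstant common factor. The probability that some prime outside $\cE(T)$ divides all the $G_i(\bn)$ is $O((\log N)/T)$.
\end{lem}

\begin{proof}
We may assume that $T$ is large, and we use induction on the number of variables. If there are none, the common prime divisors are smaller than $T$ and so lie in $\cE(T)$.

In general, the ideal generated by the $G_i$ contains a nonzero polynomial $G_0$ not involving $x_k$, by Gauss's lemma. The coefficients of the $G_i$ with respect to $x_k$ also have no nonconstant common factor. So, outside an event of probability $O((\log N)/T)$, the values $n_1,\dots,n_{k-1}$ make $G_0$ nonzero, and no prime outside $\cE(T)$ divides all those coefficients. Only the $O(\log N)$ prime divisors of $G_0(n_1,\dots,n_{k-1})$ then need be considered. Each of them outside $\cE(T)$ confines $n_k$ to $O(1)$ residue classes, which have total mass $O(1/T)$.
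\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BVpoly}]
If we add the condition $\gcd(d,\Delta(\bn))=1$, the bound follows from Proposition \ref{prop:localpoly} and Lemma \ref{lem:larger}. It remains to bound the expected number of $d\in\cD(T,m)$ with $d\mid P(\bn)$ and $\gcd(d,\Delta(\bn))>1$.

The event $P(\bn)=0$ has probability $O(1/K)$ and so contributes $O(1/T)$. If $P(\bn)\ne0$, there are at most $(C\log N)^m$ such $d$. There are none unless $P(\bn)$ and $\Delta(\bn)$ share a prime factor outside $\cE(T)$. Lemma \ref{lem:gcd} completes the proof.
\end{proof}

\section{Deduction of Theorem \ref{thm:EK} and Corollary \ref{cor:omega}}\label{S:deduce}
Let $T=\exp(L^3)$, $m=\lfloor L^{3/2}\rfloor$ and $D=K^{1/4}$, so that $D^2\le K/T$. In this section $d,d',q$ denote squarefree integers with no prime factor in $\cE=\cE(T)$. Extend $\nu$ multiplicatively. We have $\nu(p)\ll1$, and the theorems of Mertens and Landau give $\sum_{p\le x}\nu(p)/p=\log\log x+O(1)$. By \eqref{eq:Esize},
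\begin{equation}\label{eq:Erecip}
\sum_{p\in\cE}\frac1p\ll\log L.
\end{equation}
Note also that $|F|\le N^{O(1)}$ and $\PP(F=0)\ll1/K$.

In case (a) we exclude the $\lambda$ that are exceptional in Theorem \ref{thm:BVsum} for the parameters $(T,2m)$ or $(T_1,1)$, where $T_1=(\log N)^{C_1}$ and $C_1$ is a large constant. In that case $d\mid F$ is a union of $\nu(d)\le C^{\omega(d)}$ residue classes for $\lambda n_1+n_2+n_3$. Put $r_d:=\PP(d\mid F)-\nu(d)/d$. In both cases, Theorems \ref{thm:BVsum} and \ref{thm:BVpoly} give
\begin{equation}\label{eq:rd}
\sum_{d\in\cD(T,2m)}|r_d|\ll\exp(-cL^3).
\end{equation}

We first remove the restriction on $\omega(d)$. Let $\mathcal G$ be the event that $F$ has no divisor $d'\le D$ with $\omega(d')=m$, and put $r_d^*:=\PP(\mathcal G\text{ and }d\mid F)-\nu(d)/d$. Let $d\le D$. If $\omega(d)\ge m$, then $|r_d^*|=\nu(d)/d$. If $\omega(d)<m$, then
\[|r_d^*|\le|r_d|+\sum_{d'\le D,\ \omega(d')=m}\PP([d,d']\mid F),\]
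and each least common multiple $[d,d']$ lies in $\cD(T,2m)$. The sum of $2^{\omega(d)}$ over all pairs with $[d,d']=q$ is $5^{\omega(q)}$. Hence, by \eqref{eq:rd},
\begin{equation}\label{eq:rstar}
\sum_{d\le D}2^{\omega(d)}|r_d^*|\ll\sum_{j\ge m}\frac{(CL)^j}{j!}+5^{2m}\exp(-cL^3)\ll e^{-m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:EK}]
Put $w=K^{1/(8s)}$, so that $w^s=\sqrt D$. Let $S$ be the product of the primes $p<w$ outside $\cE$ that divide $F$. Let $S'$ be the corresponding product in the independent model. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} supplies lower-bound weights of absolute value at most $1$, supported on $d\le w^s$, whose main term has relative error $O(e^{-s})$ in bounded dimension. Apply them to the event that $\mathcal G$ holds and $q\mid F$. For each possible value $q\le\sqrt D$ of $S'$, this gives
\begin{equation}\label{eq:fund}
\PP(S=q)\ge(1-O(e^{-s}))\PP(S'=q)-\sum_{d\le\sqrt D,\ \gcd(d,q)=1}|r^*_{qd}|.
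\end{equation}
By Rankin's trick,
\[\PP(S'>w^s)\le e^{-s}\prod_{p<w}\left(1+\frac{\nu(p)}p\left(p^{1/\log w}-1\right)\right)\ll e^{-s}.\]
The total variation distance is $\sum_q\max(\PP(S'=q)-\PP(S=q),0)$. By \eqref{eq:rstar} and \eqref{eq:fund} it is $O(e^{-s}+e^{-m})$, which proves (ii).

For (iii), take $q=1$ in \eqref{eq:fund} and let $s$ be a large constant. Since $\PP(S'=1)\gg1/\log N$ and $e^{-m}=o(1/\log N)$, we get $\PP(S=1,\ F\ne0)\gg1/\log N$. On this event, $F$ has $O(\log N/\log w)=O(u)$ prime factors outside $\cE$.

For (i), take $s=\log L$. We may assume that $\sqrt{B_f}$ exceeds a large multiple of $u\log L$, since otherwise there is nothing to prove. If $F\ne0$, then
\[f^*(F)=f(S)+O(u\log L).\]
By \eqref{eq:Erecip} and the bound $\sum_{w\le p\le N}1/p\ll\log L$, the variable $f(S')$ has mean $A_f+O(\log L)$ and variance $B_f+O(\log L)$. It is a sum of independent bounded variables, so the Berry--Esseen theorem applies with error $O(B_f^{-1/2})$. By (ii), replacing $S'$ with $S$ costs $O(1/L)$, and this is acceptable because $B_f\ll L$.
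\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:omega}]
By Theorem \ref{thm:EK}(i), the variable $\omega^*(F)$ is asymptotically Gaussian.

For (i), apply Theorem \ref{thm:BVsum} or \ref{thm:BVpoly} with the parameters $(T_1,1)$, where $C_1$ is large enough to make the bound $O(1)$. Together with \eqref{eq:Erecip}, this shows that $F$ has on average $O(\log L)$ prime factors $p\le K/T_1$ in $\cE\setminus\cE(T_1)$. A nonzero $F$ has $O(u)$ larger prime factors. Since $\cE(T_1)\subseteq\cE$, the first assertion follows.

For the second, suppose that $Z_N$ tends in law to the normal distribution and that $Y_N\ge0$. If $Y_N\to0$ in probability, then $Z_N+Y_N$ has the same limit. Conversely, if it has the same limit, then the nonnegative variable $\arctan(Z_N+Y_N)-\arctan Z_N$ has mean tending to zero. As $Z_N$ is tight, this forces $Y_N\to0$ in probability.

For (ii), let $F=\lambda n_1+n_2+n_3$. By Lemma \ref{lem:gcd}, with probability $1-o(1)$ we have $n_1F\ne0$ and no prime outside $\cE$ divides $\gcd(n_1,n_2+n_3)$. The variable in question then equals
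\[\omega^*(F)+\#\{p\in\cE:p\mid F,\ p\nmid n_1\}.\]
For each fixed $\bn$, the sum of the last term over $1\le\lambda\le X$ is at most $\sum_{p\in\cE}(X/p+1)\ll X\log L$. So its expectation is at most $L^{1/4}$ for all but $o(X)$ values of $\lambda$. The values excluded in Theorem \ref{thm:EK} also number $o(X)$.
\end{proof}

\section{Concluding Remarks}\label{S:Final}
Some input of sum--product type is necessary for these theorems. Consider the analogue over $\F_q[t]$ with $q$ odd, and take the weights and $\lambda$ inside the subring $\F_q[t^2]$. The larger sieve is as effective as before. But half of the primes of the subring split in $\F_q[t]$, so the normal number of prime factors is $3/2$ times the usual one. Our argument excludes such behavior in Step 4 of Proposition \ref{prop:sets}, where the only subgroups available are ideals.

We expect that Corollary \ref{cor:omega}(i) holds in case (a) for every $\lambda\ne0$. This would imply that any sum of three subsets of $[1,N]$ of size $N^\epsilon$ contains a composite number, which is the open ternary problem studied in \cite{Shao}. Our method cannot reach a prescribed $\lambda$, because it does not rule out that each weight has one large Fourier coefficient modulo every prime.

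It would also be desirable to treat polynomials that are not linear in two of their variables. Lewko's Szemer\'edi--Trotter theorem in arbitrary fields \cite{Lew} suggests a route for prime moduli. The variance, however, already involves moduli $p_1p_2$ with $p_1$ and $p_2$ of comparable size, and we know of no suitable incidence bound for general curves over such rings.

\end{document}
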